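\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\G{\mathcal G}
\def\F{\mathcal F}
\def\Q{\mathcal Q}
\def\W{\mathcal W}
\def\R{\mathcal R}
\def\D{\mathcal D}
\def\la{\langle}
\def\ra{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}

\title{Optimal nilpotent envelopes in NTP$_2$ and envelopes of metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal class of definable nilpotent envelopes in NTP$_2$ theories. We also prove that in a dependent theory every metabelian subgroup, normal or not, has a definable solvable envelope of derived length at most $3$, and that $3$ cannot be replaced by $2$.
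\end{abstract}

\maketitle

\section{Introduction}

An arbitrary subgroup $H$ of a definable group becomes accessible to model theory once it is placed inside a definable subgroup with similar algebraic properties. Such a subgroup is called a \emph{definable envelope} of $H$. In stable theories, nilpotent and solvable subgroups have envelopes of the same class or derived length. Chernikov, Kaplan and Simon conjectured that in an NTP$_2$ theory every nilpotent (respectively solvable) subgroup is covered by finitely many translates of a definable nilpotent (respectively solvable) subgroup \cite[Conjecture 5.8]{CKS}.

In dependent theories, envelopes were found by Shelah \cite{Sh} for abelian subgroups and by de Aldama \cite{dA} for nilpotent and for \emph{normal} solvable subgroups. For a solvable subgroup which is not normal, Milliet \cite{MiV} obtained an externally definable envelope, the trace of a definable set which generates a solvable group. That set need not be a group.

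In simple theories, Milliet \cite{MiS} found nilpotent and solvable envelopes up to finite index, at the cost of doubling the class; see also \cite{PW}. Hempel and Onshuus \cite{HO} reached the same bounds for nilpotent and normal solvable subgroups in NTP$_2$ theories.

This leaves two questions: what the right bound is in the nilpotent case, and whether normality is needed in the solvable case. We answer the first completely. A nilpotent subgroup of class $n$ is \emph{contained} in a definable nilpotent group of class at most $2n$, and \emph{almost contained} in one of class at most $n+1$. The earlier bounds were $3n$ (for normal subgroups) and $2n$ respectively. The new ones are optimal for every $n$, already in supersimple theories.

For the second question we settle the first open case in dependent theories: every metabelian subgroup has a definable solvable envelope. In contrast with the theorems of Shelah and de Aldama, the derived length may have to grow. We do not prove the whole conjecture. Our argument does not cover arbitrary solvable subgroups of derived length at least $3$, nor metabelian subgroups in arbitrary NTP$_2$ theories.

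\section{Preliminaries}

Definable means definable with parameters, in imaginary sorts if necessary. A $\kappa$-saturated extension of a definable group is its set of points in a $\kappa$-saturated elementary extension of the ambient model. We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$. The terms of the lower and upper central series are $\gamma_i(G)$ and $Z_i(G)$, with $\gamma_1(G)=G$ and $Z_0(G)=1$. A subgroup $K$ \emph{almost contains} $H$ if $[H:H\cap K]$ is finite.

\begin{defn}
A theory is \emph{dependent} if for each formula $\phi(x;y)$ there is $n$ such that no $n$ instances of $\phi$ are independent, that is, have all $2^n$ Boolean patterns realized. It has \emph{TP$_2$} if there are a formula $\phi(x;y)$, a number $k$ and parameters $(c_{i,j})_{i,j<\omega}$ such that each row $\{\phi(x;c_{i,j}):j<\omega\}$ is $k$-inconsistent, while $\{\phi(x;c_{i,f(i)}):i<\omega\}$ is consistent for each $f:\omega\to\omega$. Otherwise it is \emph{NTP$_2$}.
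\end{defn}

Simple and dependent theories are NTP$_2$. The result we improve is the following.

\begin{fact}[{\cite[Theorem 3.2]{HO}}]\label{F:HO}
Let $H$ be a subgroup of a group definable in an NTP$_2$ theory, and let $\G$ be an $|H|^+$-saturated extension. If $H$ is abelian, it lies in a definable finite-by-abelian subgroup of $\G$. If $H$ is nilpotent of class $n$ (respectively normal and solvable of derived length $n$), it is almost contained in a definable subgroup of $\G$ which is nilpotent of class (respectively solvable of derived length) at most $2n$.
\end{fact}

A family of sets is \emph{uniformly definable} if it consists of the instances of one formula, with the parameters ranging over a definable set. One can quantify over such a family in first order.

\begin{fact}[Baldwin and Saxl \cite{BS}]\label{F:BS}
Let $\F$ be a uniformly definable family of subgroups in a dependent theory. There is $k$ such that every finite intersection of members of $\F$ is an intersection of at most $k$ of them. In particular the finite intersections form a uniformly definable family.
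\end{fact}

\begin{fact}[Schlichting; {\cite[Theorem 4.2.4]{Wa}}]\label{F:Sch}
Let $\F$ be a family of definable subgroups of a definable group $L$, with the indices $[X:X\cap Y]$ for $X,Y\in\F$ bounded by a natural number. Then some definable subgroup is commensurable with the members of $\F$ and invariant under every automorphism of $L$ which stabilizes $\F$ setwise.
\end{fact}

We also need three results about abstract groups.

\begin{fact}\label{F:groups}
Let $L$ be a group and $n\geq1$.
\begin{enumerate}[(a)]
\item \textup{(Hall \cite{Ha})} If $\gamma_{n+1}(L)$ is finite, then $Z_{2n}(L)$ has finite index in $L$.
\item \textup{(Fern\'andez-Alcober and Morigi \cite[Theorem B]{FM})} If $\gamma_n(L)\cap Z(L)$ has finite index in $\gamma_n(L)$, then $\gamma_{n+1}(L)$ is finite.
\item \textup{(It\^o \cite{It})} If $L=XY$ with $X$ and $Y$ abelian subgroups, then $L$ is metabelian.
\end{enumerate}
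\end{fact}

\section{Main result}

\begin{theorem}\label{T:main}
Let $G$ be a group definable in an NTP$_2$ theory, let $H$ be a subgroup of $G$, and let $\G$ be an $|H|^+$-saturated extension of $G$.
\begin{enumerate}
\item If $H$ is nilpotent of class $n$, then $H$ is contained in a definable nilpotent subgroup $N$ of $\G$ of class at most $2n$ such that $\gamma_{n+1}(N)$ is finite. Moreover $N$ has a definable subgroup $N_0$ of finite index and of class at most $n+1$. If $H$ is normal in $G$, then $N$ and $N_0$ can be taken normal in $\G$.
\item If $H$ is normal in $G$ and solvable of derived length $n$, then $H$ is contained in a definable normal solvable subgroup of $\G$ of derived length at most $2n$.
\item If the theory is dependent and $H$ is metabelian, then $H$ is contained in a definable solvable subgroup of $\G$ of derived length at most $3$.
\end{enumerate}
The bounds $2n$ and $n+1$ in \textup{(1)} and the bound $3$ in \textup{(3)} are optimal.
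\end{theorem}

Parts (1) and (2) start from a variant of the key lemma of \cite{HO}. Part (3) needs a different method, because an abelian envelope of $H'$ usually cannot be chosen normalized by $H$. We construct a metabelian one which is, as a union of products of two abelian groups.

The theorem is trivial for finite $H$. For infinite $H$, it suffices to find the envelopes in a monster model. Indeed, once a defining formula and a bound on $|\gamma_{n+1}(N)|$ are fixed, the requirements on the parameters form a partial type over $H$ and finitely many further elements, and this type is realized in the model of $\G$. \emph{From now on $G$ denotes the group in the monster model}, and $C(X)$ is the centralizer of $X$ in $G$.

A subgroup is \emph{ind-definable} if it is a union of a small number of definable sets. Its derived subgroups and the terms of its lower central series are then ind-definable as well. To treat the normal and the general case together, let $P$ be a definable group acting definably on $G$ by automorphisms. In the general case $P$ is trivial. In the normal case $P=G$ acts by conjugation, and we replace $H$ by its normal closure in the monster model. This closure is ind-definable and satisfies every law of $H$. For each instance of a law on products of conjugates of given elements of $H$ is a first-order statement which holds in the original model.

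The next lemma is an equivariant form of \cite[Lemma 3.3]{HO}, with essentially the same proof.

\begin{lemma}\label{L:key}
Assume NTP$_2$. Let $H$ and $Z\leq Z(H)$ be $P$-invariant ind-definable subgroups of $G$. There are definable $P$-invariant subgroups $A\leq K$ and a natural number $m$ such that $Z\leq A$, $H\leq K$, and $|k^A|\leq m$ for all $k\in K$.
\end{lemma}

\begin{proof}
Let $E$ be a small set over which all the data are defined. Let $A_E$ (respectively $K_E$) be the intersection of the $E$-definable $P$-invariant subgroups containing $Z$ (respectively $H$). If $X\subseteq H$ is $E$-definable, then $C(X^P)$ is one of the groups defining $A_E$. Hence $A_E$ centralizes $H$. In the same way $K_E$ centralizes $Z$.

Suppose that the lemma fails. By compactness we can choose recursively $b_i\in K_{E_i}$ and $a_{i,j}\in A_{E_i}$ for $j<\omega$, with the $b_i^{a_{i,j}}$ pairwise distinct as $j$ varies. Here $E_i$ consists of $E$ and the elements chosen at earlier stages.

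Let $i<l$. The groups $C(a_{i,j}^P)$ and $C(b_i^P)$ are $E_l$-definable and $P$-invariant. The first contains $H$ and the second contains $Z$. So $b_l$ commutes with all $a_{i,j}$, and each $a_{l,j'}$ commutes with $b_i$ and with all $a_{i,j}$. Therefore, for any $f:\omega\to\omega$ and any $r$, the element $x=a_{0,f(0)}\cdots a_{r,f(r)}$ satisfies $b_i^x=b_i^{a_{i,f(i)}}$ for all $i\leq r$. The formulas $b_i^x=b_i^{a_{i,j}}$ thus witness TP$_2$.
\end{proof}

\begin{lemma}\label{L:central}
Under the same hypotheses there are a definable $P$-invariant subgroup $K\geq H$ and a finite $P$-invariant normal subgroup $F$ of $K$ such that $[Z,K]\leq F$.
\end{lemma}

\begin{proof}
Take $A$, $K$ and $m$ from Lemma \ref{L:key}. For $k,l\in K$ consider
\[\Gamma_{k,l}=\{(a^k,a^l):a\in A\}\leq K\times K.\]
The group $\{(a,a):a\in C_A(k,l)\}$ has index at most $m^2$ in both $\Gamma_{k,l}$ and $\Gamma_{1,1}$. The family of all $\Gamma_{k,l}$ is invariant under conjugation by $K\times K$ and under the diagonal action of $P$. By Fact \ref{F:Sch} there is a definable $P$-invariant normal subgroup $\Gamma$ of $K\times K$ commensurable with $\Gamma_{1,1}$.

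The group $F=\{b:(1,b)\in\Gamma\}$ is $P$-invariant and normal in $K$. It is finite, since $1\times F$ meets $\Gamma_{1,1}$ trivially. The group $A_0=\{a\in A:(a,a)\in\Gamma\}$ has finite index in $A$. For $a\in A_0$ and $k\in K$ we have $(1,[a,k])=[(a,a),(1,k)]\in\Gamma$, so $A_0$ is central in $K$ modulo $F$.

Now $Z$ is covered by finitely many cosets $z_iA_0$ with $z_i\in Z$. Hence $\{k\in K:[Z,k]\subseteq F\}$ is the centralizer of the $z_i$ modulo $F$, and so is definable. It is $P$-invariant and contains $H$ and $F$, and we replace $K$ by it.
\end{proof}

\subsection{Nilpotent subgroups}

\begin{prop}\label{P:nil}
Assume NTP$_2$. A $P$-invariant ind-definable nilpotent subgroup $H$ of class at most $n$ is contained in a definable $P$-invariant subgroup $N$ of class at most $2n$ with $\gamma_{n+1}(N)$ finite.
\end{prop}

\begin{proof}
We first find, by induction on $n$, a definable $P$-invariant $L\geq H$ with $\gamma_{n+1}(L)$ finite. For $n=0$ take $L=1$. For $n\geq1$ apply Lemma \ref{L:central} with $Z=\gamma_n(H)$, and let $A/F$ be the center of $K/F$. The image of $H$ in $K/A$ has class at most $n-1$. So there is a definable $P$-invariant $L$ with $HA\leq L\leq K$ and $\gamma_n(L/A)$ finite. As $A/F$ is central in $L/F$, Fact \ref{F:groups}(b) shows that $\gamma_{n+1}(L/F)$ is finite. Hence so is $\gamma_{n+1}(L)$.

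Put $N=HZ_{2n}(L)$. By Fact \ref{F:groups}(a) this is a finite union of cosets of $Z_{2n}(L)$, so it is definable. It is $P$-invariant and $\gamma_{n+1}(N)$ is finite. We claim that
\[\gamma_{i+1}(N)\leq\gamma_{i+1}(H)\,Z_{2n-i}(L)\qquad(0\leq i\leq n).\]
This is clear for $i=0$. Modulo $Z_{2n-i-1}(L)$, the group $Z_{2n-i}(L)$ is central and $Z_{2n}(L)$ commutes with $\gamma_{i+1}(L)$, by the standard inclusion $[\gamma_j(L),Z_k(L)]\leq Z_{k-j}(L)$. This gives the step from $i$ to $i+1$. For $i=n$ we get $\gamma_{n+1}(N)\leq Z_n(L)$, and so $\gamma_{2n+1}(N)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Take $N$ from Proposition \ref{P:nil} and let $N_0=C_N(\gamma_{n+1}(N))$. This is a definable characteristic subgroup of finite index in $N$, and $\gamma_{n+2}(N_0)\leq[\gamma_{n+1}(N),N_0]=1$.
\end{proof}

\subsection{Normal solvable subgroups}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
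We may assume that $H$ is ind-definable and normal, and we use induction on $n$, the case $n=0$ being trivial. By Proposition \ref{P:nil}, the abelian normal subgroup $H^{(n-1)}$ lies in a definable normal subgroup $N$ of class at most $2$. Apply the induction hypothesis to $HN/N$ in $G/N$ and take the preimage.
\end{proof}

\subsection{Metabelian subgroups}

In this subsection the theory is dependent. We start with a variation on the argument of Baldwin and Saxl.

\begin{lemma}\label{L:prod}
For every uniformly definable family $\F$ of subgroups there is $n$ with the following property. Let $U_j,V_j\in\F$ and $w_j\in G$ for $1\leq j\leq n$. Suppose that $w_i\in U_j$ whenever $i<j$, and $w_i\in V_j$ whenever $i>j$. Then $w_j\in U_jV_j$ for some $j$.
\end{lemma}

\begin{proof}
Suppose that $w_j\notin U_jV_j$ for all $j$. For $J\subseteq\{1,\dots,n\}$ let $w_J$ be the product of the $w_i$ with $i\in J$, in increasing order. Then $w_J\in U_jV_j$ if $j\notin J$, and $w_J\in U_jw_jV_j$ if $j\in J$. These two double cosets are disjoint, so the uniformly definable sets $U_jV_j$ are independent. This bounds $n$.
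\end{proof}

Given $\sigma\in G$ and a subgroup $L$, write
\[L_i=L^{\sigma^i}\qquad\text{and}\qquad L[a,b]=L_a\cap L_{a+1}\cap\dots\cap L_b.\]
The next lemma is an analogue of the first step in Willis's construction of tidy subgroups of totally disconnected groups \cite{Wi}, from which we also borrow the word ``tidy''.

\begin{lemma}\label{L:meet}
For every uniformly definable family $\F$ of subgroups there is $n(\F)$ such that
\[L[a,b]=L[a-m,b]\cdot L[a,b+m]\]
for all $\sigma\in G$, $L\in\F$, $m\geq0$ and $b-a\geq n(\F)$.
\end{lemma}

\begin{proof}
Let $n=n(\F)$ be given by Lemma \ref{L:prod} for the family of finite intersections of conjugates of members of $\F$. This family is uniformly definable by Fact \ref{F:BS}.

First let $m=1$, and assume $a=0$. Take $x\in L[0,b]$ and put
\[w_j=x^{\sigma^j}\in L[j,b+j],\qquad U_j=L[j-1,b],\qquad V_j=L[n,b+j+1].\]
Lemma \ref{L:prod} gives $w_j=uv$ with $u\in U_j$ and $v\in V_j$ for some $j$. Then $v=u^{-1}w_j\in L[j,b]$, and as $n\leq b$ we get $v\in L[j,b+j+1]$. Next $u=w_jv^{-1}\in L[j,b+j]$, so $u\in L[j-1,b+j]$. Conjugating by $\sigma^{-j}$ yields $x\in L[-1,b]L[0,b+1]$. The other inclusion is obvious.

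Substituting $L[a-m,b]=L[a-m-1,b]L[a-m,b+1]$ repeatedly gives $L[a,b]=L[a-m,b]L[a,b+1]$ for all $m$. Substituting $L[a,b+r]=L[a-m,b+r]L[a,b+r+1]$ for $r=1,\dots,m-1$ then gives the result.
\end{proof}

For finite $B\subseteq G$ put $\overline B=C(C(B))$. This group is abelian if the elements of $B$ commute. By Fact \ref{F:BS} the families
\[\Q=\{C(B):B\text{ finite}\}\qquad\text{and}\qquad\W=\{\overline B:B\text{ finite}\}\]
are uniformly definable. Any $X,Y\in\W$ have a least upper bound in $\W$, namely $X\vee Y=C(C(X)\cap C(Y))$. Fix $\sigma$, and for $W\in\W$ write
\[W\la a,b\ra=W_a\vee\dots\vee W_b=C\bigl(Q[a,b]\bigr),\qquad\text{where }Q=C(W)\in\Q.\]

\begin{defn}
Let $n_0=n(\Q)$. A group is \emph{tidy} if it is of the form $W\la0,n_0\ra$ with $W\in\W$.
\end{defn}

The tidy groups form a uniformly definable family, which is closed under $\vee$ and under conjugation by $\sigma^{\pm1}$.

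\begin{lemma}\label{L:tidy}
Let $X$ and $Y$ be tidy.
\begin{enumerate}[(a)]
\item $X\la-m,0\ra\cap X\la0,m\ra=X$ for all $m\geq0$.
\item $X\vee X_1=XX_1$.
\item The group $Z=X\cap Y$ satisfies $Z=(Z_{-1}\cap Z)(Z\cap Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $X=C(Q[0,n_0])$ with $Q\in\Q$, and take centralizers in the equation $Q[0,n_0]=Q[-m,n_0]\,Q[0,n_0+m]$.

(b) Let $w\in X\la0,1\ra$, and let $n$ be given by Lemma \ref{L:prod} for $\W$. Put
\[w_j=w^{\sigma^j}\in X\la j,j+1\ra,\qquad U_j=X\la0,j\ra,\qquad V_j=X\la j+1,n+1\ra.\]
For some $j$ we have $w_j=uv$ with $u\in U_j$ and $v\in V_j$. By (a),
\[u\in X\la0,j\ra\cap X\la j,n+1\ra=X_j,\qquad v\in X\la0,j+1\ra\cap X\la j+1,n+1\ra=X_{j+1}.\]
Hence $w\in XX_1$.

(c) Let $m=n(\F)$, where $\F$ is the family of intersections of two members of $\W$. Put $L=X\la-m,0\ra\cap Y\la-m,0\ra\in\F$. Each of $L_0,\dots,L_m$ contains $Z$, and $L_0\cap L_m=Z$ by (a). So $Z=L[0,m]$, and Lemma \ref{L:meet} gives $Z=L[-1,m]L[0,m+1]$, as required.
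\end{proof}

\begin{defn}
A pair $(X,Y)$ of tidy abelian groups is \emph{good} if $X\vee Y=XY$ and this group contains $X_1$ and $Y_{-1}$.
\end{defn}

Being good is a first-order condition on $\sigma$, $X$ and $Y$. The essential point is that, although it is first order, it survives any number of steps of the following kind.

\begin{lemma}\label{L:step}
If $(X,Y)$ is good and $W=XY$, then $(X,Y_1)$ is good and $XY_1=W\vee W_1$.
\end{lemma}

\begin{proof}
We first show that $Y\subseteq XY_1$. Since $Y\leq W_1=X_1Y_1$, any $y\in Y$ can be written as $y=xy'$ with $x\in X_1$ and $y'\in Y_1$. Then $x$ lies in $Z=X_1\cap Y\la0,1\ra$, an intersection of two tidy groups. We have $Z_{-1}\leq X$. By Lemma \ref{L:tidy}(a) we also have $Z\cap Z_1\leq Y\la0,1\ra\cap Y\la1,2\ra=Y_1$. So $x\in XY_1$ by Lemma \ref{L:tidy}(c), and thus $y\in XY_1$.

The group $W=X\vee Y$ is tidy and contains $X_1$. By Lemma \ref{L:tidy}(b),
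\[W\vee W_1=WX_1Y_1=WY_1=XYY_1\subseteq XY_1\subseteq X\vee Y_1\leq W\vee W_1.\]
So equality holds throughout. Finally this group contains $W$, hence both $X_1$ and $(Y_1)_{-1}=Y$.
\end{proof}

\begin{prop}\label{P:cyclic}
There is a uniformly definable family $\D$ of metabelian subgroups, closed under conjugation, with the following property. If $\sigma\in G$ and $X$ is an abelian group which is tidy for $\sigma$, then some $D\in\D$ contains $X$ and is normalized by $\sigma$.
\end{prop}

\begin{proof}
Let $\R$ be the family of those products of good pairs which contain $X$. It is uniformly definable, and its members are metabelian by It\^o's theorem. It is not empty, as $(X,X_1)$ is good by Lemma \ref{L:tidy}(b). If $W\in\R$, then $W\la0,2\ra$ is the product of a good pair, by two applications of Lemma \ref{L:step}. Conjugating by $\sigma^{-1}$ shows that $W\la-1,1\ra\in\R$. Define
\[D=\{x\in G:\text{for all }W\in\R\text{ there is }W'\in\R\text{ with }W\cup\{x\}\subseteq W'\}.\]
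Clearly $X\subseteq D$. Given $W\in\R$ and finitely many elements of $D$, we can add these elements one at a time and obtain a member of $\R$ containing all of them and $W$. Hence $D$ is a subgroup, and it is metabelian.

If $W'\in\R$ contains $W$ and $x$, then $W'\la-1,1\ra\in\R$ contains $W$, $x^\sigma$ and $x^{\sigma^{-1}}$. So $\sigma$ normalizes $D$.

The definition of $D$ from $\sigma$ and $X$ is given by a fixed formula and commutes with conjugation. We let $\D$ be the family of all groups obtained in this way.
\end{proof}

To pass from one element $\sigma$ to a finitely generated group, we show that a suitably chosen direction sees the whole group. The idea is that of an expansive line in the work of Boyle and Lind \cite{BL}.

\begin{lemma}\label{L:line}
Let $H$ be a finitely generated metabelian subgroup of $G$ and $A=H'$. There are $\sigma\in H$ and a finite $B\subseteq A$ with $C(B^{\la\sigma\ra})=C(A)$.
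\end{lemma}

\begin{proof}
The group $A$ is the normal closure in $H$ of a finite set, and $H$ acts on $A$ through an abelian group. It suffices to prove the following:
\begin{quote}
for $\alpha,\beta\in H$ and finite $B\subseteq A$ there are $\sigma\in H$ and a finite $B'\subseteq A$ with $C(B'^{\la\sigma\ra})=C(B^{\la\alpha,\beta\ra})$.
\end{quote}
Indeed, $C(B^{H_1})=C(B_1^{\la\alpha\ra})$ implies $C(B^{\la H_1,\beta\ra})=C(B_1^{\la\alpha,\beta\ra})$, so we can add the generators of $H$ one at a time.

For $t=(i,j)\in\mathbb Z^2$ put $Q(t)=C(B^{\alpha^i\beta^j})$. Conjugation by $\alpha^i\beta^j$ sends $Q(u)$ to $Q(u+t)$; call this translating by $t$. Let $k\geq 1$ be the constant of Fact \ref{F:BS} for $\Q$, and let $r=4k^2$. For $0\leq m\leq2k$ put $h_m(i,j)=i-mj$ and
\[S_m=\bigcap\{Q(t):1\leq h_m(t)\leq r\}.\]
Then $S_m=C(B'^{\la\sigma\ra})$ for $\sigma=\alpha^m\beta$ and $B'=B^{\alpha}\cup\dots\cup B^{\alpha^r}$. Suppose that for some $m$ we have $S_m\leq Q(t)$ whenever $h_m(t)\in\{0,r+1\}$. Translating repeatedly by $(\pm1,0)$ gives $S_m\leq Q(t)$ for all $t$, and we are done.

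Otherwise, after a translation, we find for each $m$ a sign $e_m=\pm1$ and an element $x_m\notin Q(0,0)$ which lies in $Q(t)$ whenever $1\leq e_mh_m(t)\leq r$. Choose a set $I$ of $k+1$ indices with the same sign $e$, and put $t_m=e\cdot(m^2,2m)$. For distinct $l,m\in I$,
\[e\,h_m(t_l-t_m)=(l-m)^2\in[1,r].\]
So the translate of $x_m$ by $t_m$ lies in $Q(t_l)$ for all $l\in I\setminus\{m\}$, but not in $Q(t_m)$. None of the $k+1$ groups $Q(t_m)$ can then be omitted from their intersection, contradicting the choice of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
We show that every finitely generated metabelian subgroup lies in a solvable subgroup of derived length at most $3$ which is defined by an instance of one fixed formula. The result then follows by compactness.

So let $H$ be finitely generated, and take $A$, $\sigma$ and $B$ as in Lemma \ref{L:line}. Put
\[X=\overline B\la0,n_0\ra\qquad\text{and}\qquad\widehat A=\bigcup\{\overline F:F\subseteq A\text{ finite}\}.\]
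The set $\widehat A$ is $H$-invariant and contains $A$. The tidy group $X$ is of the form $\overline F$ with $F\subseteq A$ finite, so it is abelian and contained in $\widehat A$.

We claim that any subgroup $D$ which contains $X$ and is normalized by $\sigma$ contains $\widehat A$. By Lemma \ref{L:tidy}(b) we have $X\la0,j+1\ra=X\la0,j\ra X\la1,j+1\ra$, so $D$ contains $X\la-m,m\ra$ for every $m$. For finite $F\subseteq A$,
\[\bigcap_mC(X\la-m,m\ra)=C(B^{\la\sigma\ra})=C(A)\leq C(F).\]
By saturation $C(X\la-m,m\ra)\leq C(F)$ for some $m$. Hence $\overline F\leq X\la-m,m\ra\leq D$, which proves the claim.

Let $\D_0$ be the family of all $D\in\D$ which contain $X$ and are normalized by $\sigma$. It is not empty, by Proposition \ref{P:cyclic}. Let $D\in\D_0$ and $h\in H$. By the claim, $D^h$ contains $\widehat A$, and hence $X$ and $A$. It is normalized by $\sigma^h\in\sigma A$, and therefore by $\sigma$. So $D^h\in\D_0$. It follows that $D^*=\bigcap\D_0$ is a metabelian group which contains $A$ and is normalized by $H$. It is defined from $\sigma$ and $X$ by a formula independent of $H$.

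The image of $H$ in $N_G(D^*)/D^*$ is abelian. Let $S/D^*$ be its double centralizer there. Then $S/D^*$ is abelian, so $S\geq H$ has derived length at most $3$. Finally apply Fact \ref{F:BS} to the groups $\{g\in N_G(D^*):[g,h]\in D^*\}$, where $h\in N_G(D^*)$ and the parameters of $D^*$ vary. It shows that a bounded number of generators of $H$ suffices to define the centralizer of $H$ modulo $D^*$. So the formula defining $S$ does not depend on $H$.
\end{proof}

\begin{cor}
Let $H$ be a solvable subgroup of a group definable in a dependent theory. If $H''$ is normal in that group, then $H$ is contained in a definable solvable subgroup of any $|H|^+$-saturated extension.
\end{cor}

\begin{proof}
Work in the monster model. By Theorem \ref{T:main}(2), the group $H''$ lies in a definable normal solvable subgroup $S$. Apply Theorem \ref{T:main}(3) to $HS/S$ and take the preimage.
\end{proof}

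\subsection{Optimality of the bounds}

In the following examples, definable subgroups may be taken in any elementary extension.

Let $p>2n$ be prime and let $K$ be a non-principal ultraproduct of the fields $\mathbb F_{p^{m!}}$. This pseudofinite field is supersimple of SU-rank $1$, so its infinite definable additive subgroups have finite index. It contains the algebraic closure $k$ of $\mathbb F_p$. The subgroup $\{x^p-x:x\in K\}$ has index $p$ and contains $k$. Let $\tau:K\to\mathbb F_p$ be a definable additive map with this kernel. The maps $x\mapsto\tau(cx)$ are pairwise distinct as $c$ varies, and only finitely many additive maps $K\to\mathbb F_p$ vanish on a given subgroup of finite index. Therefore:
\begin{equation}\tag{$*$}
\begin{gathered}
\text{if $J$ is an infinite definable additive subgroup,}\\
\text{then $\tau(cJ)=0$ for only finitely many $c$.}
\end{gathered}
\end{equation}

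\begin{expl}[the bound $n+1$]
Let $G$ be the quotient of the unitriangular group $\mathrm{UT}_{n+2}(K)$ by the central subgroup $\{e_{1,n+2}(x):\tau(x)=0\}$, where the $e_{i,j}(x)$ are the elementary matrices. The image $H$ of $\mathrm{UT}_{n+2}(k)$ has class $n$. Let $N$ be a definable subgroup almost containing $H$. The definable groups $J_i=\{x:e_{i,i+1}(x)\in N\}$ are infinite. By $(*)$ there are $x_i\in J_i$ with $\tau(x_1\cdots x_{n+1})\neq0$. Then
\[[e_{1,2}(x_1),\dots,e_{n+1,n+2}(x_{n+1})]=e_{1,n+2}(x_1\cdots x_{n+1})\]
is a non-trivial element of $\gamma_{n+1}(N)$.
\end{expl}

\begin{expl}[the bound $2n$]
Let $E$ be the set
\[K[s]/(s^n)\times K[t]/(t^n)\times\mathbb F_p[s,t]/(s^n,t^n)\]
with the product $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+\beta(x,y'))$, where
\[\beta\Bigl(\sum x_is^i,\sum y_jt^j\Bigr)=\sum\tau(x_iy_j)s^it^j.\]
The map $h:(x,y,z)\mapsto((1+s)x,(1+t)y,(1+s)(1+t)z)$ is an automorphism with $h^p=1$. So $G=E\rtimes\la h\ra$ is definable in $K$. The triples $(x,y,0)$ with coefficients in $k$ form an $h$-invariant abelian group. Together with $h$ they generate a group $H$ of class $n$.

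Let $N\geq H$ be definable. By $(*)$ it contains $(x,0,0)$ and $(0,y,0)$ for some constants $x,y$ with $c=\tau(xy)\neq0$. Their commutator is $(0,0,c)$. Taking the commutator with $h$ a further $2n-2$ times gives an element of $\gamma_{2n}(N)$ with last coordinate
\[c\,(s+t+st)^{2n-2}=c\binom{2n-2}{n-1}s^{n-1}t^{n-1}\neq0.\]
So $N$ cannot have class less than $2n$.
\end{expl}

\begin{expl}[the bound $3$]
Now let $(K,v)$ be an algebraically closed valued field of residue characteristic $0$, with valuation ring $\mathcal O$. Its theory is dependent. Assume that $K$ has non-zero elements $t,\varepsilon$ with $0<mv(t)<v(\varepsilon)$ for all $m\geq1$. Let $E=K\times K\times K/\mathcal O$ with the product
\[(x,y,z)(x',y',z')=(x+x',y+y',z+z'+xy').\]
Let $\lambda\in K^\times$ act by $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$, and put $G=E\rtimes K^\times$. Let $H$ be generated by $t\in K^\times$, $(1,0,0)$ and $(0,\varepsilon,0)$. The elements $(t^i,0,0)$ and $(0,\varepsilon t^j,0)$ all commute, because $\varepsilon t^{i+j}\in\mathcal O$. So $H$ is metabelian.

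Let $D$ be a definable subgroup almost containing $H$. For some $m\geq1$ it contains the $m$th powers of the three generators. Thus $I=\{x:(x,0,0)\in D\}$ is a non-zero definable additive group with $t^mI=I$. The definable set $v(I\setminus\{0\})$ is invariant under translation by $mv(t)$. By o-minimality it is the whole value group. So $I$ is an unbounded Boolean combination of finitely many balls. It therefore contains the complement of a ball, and being a group it is the whole field. In the same way $D$ contains all $(0,y,0)$.

Taking commutators with $t^m$ shows that all $(x,0,0)$ and $(0,y,0)$ lie in $D'$. Hence $D''$ contains all $(0,0,z)$, and $D$ is not metabelian. In particular, de Aldama's theorem that a normal solvable subgroup has an envelope of the same derived length fails without normality, even up to finite index.
\end{expl}

These three examples complete the proof of Theorem \ref{T:main}.

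\end{document}
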